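# A short proof of the coding, scattering and trapping theorems for the relativistic two-centre problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baranzini and Canneori proved that the planar relativistic two-centre problem has bounded, scattering and trapped orbits with any admissible itinerary and any asymptotic directions. We obtain all three results, with the accompanying (semi-)conjugacy, from one construction. We cut the plane along two shortest geodesics of the Jacobi metric that run from the centres to infinity in opposite directions, and take a limit of shortest paths in the universal cover. The proof uses only textbook facts about geodesics and plane topology, and it needs fewer hypotheses than the original.

## 1. Introduction

### 1.1. The theorem

Let $M=\mathbb R^2\setminus\{c_1,c_2\}$ and
$$V(x)=\frac{\mu_1}{|x-c_1|}+\frac{\mu_2}{|x-c_2|}+\mathcal R(x),\qquad \mu_1,\mu_2>0 .$$
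We assume that $\mathcal R$ is smooth on $M$, that $|x-c_j|\mathcal R(x)\to0$ as $x\to c_j$, and that $|\nabla \mathcal R|=O(|x|^{-\beta})$ at infinity for some $\beta>1$. Fix an energy $h$ with $h+\inf V>mc^2$. The relativistic two-centre problem is
$$\frac{d}{dt}\frac{m\dot x}{\sqrt{1-|\dot x|^2/c^2}}=\nabla V(x),\qquad \frac{mc^2}{\sqrt{1-|\dot x|^2/c^2}}-V(x)=h. \tag{1}$$
We also treat the Newtonian fixed-energy problem
$$x''=\nabla U(x),\qquad |x'|^2=2U(x), \tag{2}$$
where $U\in C^2(M)$ satisfies, for some $a,C>0$ and $\beta>1$,
$$u:=\inf U>0,\qquad U\ge \frac{a}{|x-c_j|^{2}}\ \text{ near } c_j,\qquad |\nabla U|\le \frac{C}{|x|^{\beta}}\ \text{ near }\infty. \tag{H}$$

Let $\Gamma_1,\Gamma_2$ be disjoint oriented curves, called *sections*, and let $\Gamma=\Gamma_1\cup\Gamma_2$. A transversal crossing of $\Gamma_j$ has the symbol $j$ or $-j$, according to its sign. The *itinerary* of a curve transversal to $\Gamma$ is the sequence of the symbols of all its crossings. For an arc, the endpoints are ignored.

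Let $I\subset\mathbb Z$ be an interval. A sequence $s\in\{\pm1,\pm2\}^I$ is *$k$-admissible* if:

- $s_{i+1}\neq -s_i$ for all $i$;
- no symbol occurs more than $k$ times in a row;
- $|s_i|$ takes both values $1$ and $2$.

The $k$-admissible sequences with $I=\mathbb Z$ form a subshift of finite type $(X_k,\sigma)$. A curve *escapes in the direction* $\omega$ if $|x|\to\infty$ and $x/|x|\to\omega$.

**Theorem.** *Consider problem (1), or problem (2) under (H). There are disjoint embedded trajectories $\Gamma_1,\Gamma_2$, with $\Gamma_j$ joining $c_j$ to infinity, such that the following holds for every $k\ge1$.*

**(A)** *Let $s=(s_i)_{i\in I}$ be $k$-admissible and let $\omega^-,\omega^+$ be unit vectors. There is a solution $x:\mathbb R\to M$ with itinerary $s$ and the following behaviour.*

- *If $I$ is bounded above, $x$ escapes in the direction $\omega^+$ as $t\to+\infty$. Otherwise $x([0,\infty))$ is relatively compact in $M$.*
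- *If $I$ is bounded below, $x$ escapes in the direction $\omega^-$ as $t\to-\infty$. Otherwise $x((-\infty,0])$ is relatively compact in $M$.*
- *All its crossings lie in a disc that depends on $\omega^\pm$ but not on $s$ or $k$.*

**(B)** *There is a compact set $\Lambda_k$ of initial conditions on the energy level, based on $\Gamma$, on which the first return map $\Phi$ is a homeomorphism. The orbits through $\Lambda_k$ lie in one compact subset of $M$. The itinerary map $\iota:\Lambda_k\to X_k$ is continuous and onto, and $\iota\circ\Phi=\sigma\circ\iota$.*

**(C)** *For problem (1) with $\mathcal R=0$, the map $\iota$ is a homeomorphism. In this case $\Lambda_k$ contains every initial condition on $\Gamma$ with energy $h$ and itinerary in $X_k$.*

This contains the main results of Baranzini and Canneori [1]:

- their Coding Theorem 1.3 is the case $I=\mathbb Z$, together with (B) and (C);
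- their Scattering Theorem 1.4 is the case $I=\{1,\dots,n\}$, $k=n+1$;
- their Trapping Theorem 1.5 is the case $I=\mathbb N$.

Their Newtonian versions, Theorems 2.1–2.3, follow by taking for $U$ the sum of their potential and their energy.

Two conventions deserve comment. First, the return map is not defined on the whole section, so the (semi-)conjugacy concerns a compact invariant set of minimising orbits, as in [1, §6.2]. Second, the sections in [1] are bounded, whereas we extend them to infinity and count every crossing. By the last item of (A), our sections can be truncated, once $\omega^\pm$ are fixed, without changing any of the itineraries.

### 1.2. Earlier work

Coding geodesics by their crossings goes back to Hadamard and Morse [10]. The use of shortest geodesics in the universal cover, and the fact that two of them cross at most once, come from Morse [11]. That strong forces put collisions at infinite distance goes back to Poincaré and Gordon [7].

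For two centres with singularities of order greater than $2$, Felmer and Tanaka [6] obtained scattering orbits and symbolic dynamics. Bolotin and Kozlov [3] obtained chaotic invariant sets also at the critical order $2$. They point out that the Jacobi length lets one replace analysis by metric geometry. Montgomery [9] used negative curvature to code a three-body problem with inverse-square potential. Lie and Yu [8] recently used the complete Jacobi metric to construct scattering orbits for the strong-force $n$-body problem, with prescribed homotopy classes rather than itineraries. The passage from (1) to (2) is known; see [4] and [1, §2.1].

To my knowledge, [1] contains the only previous proof of the three theorems. It builds on [2] and has the following stages:

1. It minimises the Maupertuis functional in $H^1$ and excludes collisions.
2. It confines the minimisers using the Hass–Scott theorem on taut curves and an auxiliary closed orbit.
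3. It studies an auxiliary minimisation problem near each centre.
4. It builds collision orbits as sections, with the help of a figure-eight orbit.
5. It carries out three limiting procedures, one through periodic orbits and two through free-boundary minimisers.

### 1.3. What is new

The contribution is the proof. From [1, 2] we keep the idea of using minimising collision orbits as sections, and the use of negative curvature for (C). Lemma 1 is the usual Lagrange–Jacobi argument, as in [1, §7]. Three observations replace the rest.

1. **Sections with opposite asymptotic directions come from a shortest matching** (Lemma 2). They are disjoint by Monge's classical remark that optimal routes do not cross.
2. **Compactness comes from the sections.** Near the centres no estimate is needed (Lemmas 4 and 5). Near infinity it is enough to look at one chord (Lemma 6).
3. **One limit of fixed-end shortest paths gives all three kinds of orbit** (Section 6).

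The proof does not use the decay of $\langle\nabla\mathcal R(x),Jx\rangle$ assumed in [1], where $J$ is the rotation by $\pi/2$. Nor does it use an upper bound on $U$ near the centres, so it covers all singularities of order at least $2$ at once.

## 2. Reduction to geodesics

For problem (1), put
$$E=h+V,\qquad U=\frac{E^2-m^2c^4}{2c^2}.$$
We have $\inf E>mc^2$, and $|x-c_j|E\to\mu_j$ at $c_j$. At infinity $|\nabla V|=O(|x|^{-\min(\beta,2)})$, so $E$ is bounded there. Since $\nabla U=E\nabla V/c^2$, the function $U$ satisfies (H).

Given a solution $x(\tau)$ of (2), define $t$ by $dt=c^{-2}E\,d\tau$. Then $\dot x=c^2x'/E$, and therefore
$$\sqrt{1-|\dot x|^2/c^2}=\frac{mc^2}{E},\qquad \frac{m\dot x}{\sqrt{1-|\dot x|^2/c^2}}=x',\qquad \frac{dx'}{dt}=\nabla V .$$
So $x$ solves (1), and the computation is reversible. It therefore suffices to study (2).

By the Jacobi–Maupertuis principle, the solutions of (2) are the geodesics of
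$$g=2U\,|dx|^2,$$
with length element $2U\,d\tau$. By (H), a path that approaches a centre or infinity has infinite length. Hence $g$ is complete, and so is its lift to the universal cover $\widetilde M$.

Outside any neighbourhood of the centres, $U$ is bounded above and below by positive constants. So a complete geodesic that keeps away from the centres gives a solution defined for all physical times.

From now on geodesics are parametrised by $g$-length, again written $t$. Lengths and the distance $d$ refer to $g$ unless stated otherwise, while $|\cdot|$ is Euclidean. A geodesic is *shortest* if each compact subarc realises the distance between its ends. A geodesic in $M$ is *minimal* if its lifts to $\widetilde M$ are shortest. Shortest geodesics of $M$ are minimal.

We write $\gamma_n\to\gamma$ if the initial vectors converge. This gives $C^1$ convergence on compact intervals. We use the following standard facts in $M$ and $\widetilde M$.

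- Closed bounded sets are compact, and any two points are joined by a shortest path (Hopf–Rinow).
- A shortest path is a geodesic, so it has no corners.
- A limit of shortest geodesics is shortest.
- Two geodesics that are tangent at a point coincide up to parametrisation.
- A transversal crossing persists under $C^1$-small perturbations, with the same sign, and remains locally unique.

## 3. Far from the centres

Fix $R>\max|c_j|$ so large that $|\nabla U|\le C|x|^{-\beta}$ and $|x||\nabla U|\le u$ for $|x|\ge R$. A geodesic $\gamma$ is *outgoing* at time $t$ if $|\gamma(t)|\ge R$ and $\langle\gamma(t),\dot\gamma(t)\rangle\ge0$.

**Lemma 1.**

(a) *Once a geodesic is outgoing it stays outgoing, and $|\gamma|$ increases strictly to $\infty$.*

(b) *There is $C_1$ such that, along any geodesic arc in $\{|x|\ge r\}$ with $r\ge R$, the direction of the tangent has total variation at most $C_1r^{1-\beta}$.*

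(c) *A geodesic $\gamma$ that is outgoing at some time escapes in some direction $\omega$. If $\gamma_n\to\gamma$ and $t_n\to+\infty$, then $\gamma_n(t_n)/|\gamma_n(t_n)|\to\omega$.*

*Proof.* In the Newtonian time $\tau$, wherever $|x|\ge R$,
$$(|x|^2)''=4U+2\langle x,\nabla U\rangle\ge 2u .$$
This gives (a).

For (b) we may assume that the arc is compact. Put $\tau=0$ at its point nearest the origin, so that $|x(\tau)|^2\ge r^2+u\tau^2$ along it. The tangent turns by at most
$$\int\frac{|x''|}{|x'|}\,d\tau\le\frac{C}{\sqrt{2u}}\int_{\mathbb R}(r^2+u\tau^2)^{-\beta/2}\,d\tau=C_1r^{1-\beta}.$$

For (c), note that by (a) and (b) the tangent direction of $\gamma$ has a limit $\omega$. Given a small $\varepsilon>0$, choose $T$ such that:

- $|\gamma(T)|>R$ and $\langle\gamma(T),\dot\gamma(T)\rangle>0$;
- $C_1|\gamma(T)|^{1-\beta}<\varepsilon$;
- $\dot\gamma(T)$ makes an angle less than $\varepsilon$ with $\omega$.

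These conditions also hold for $\gamma_n$ when $n$ is large. By (a) and (b), all tangents of $\gamma_n$ after time $T$ are then within angle $2\varepsilon$ of $\omega$. Hence so is the chord $\gamma_n(t_n)-\gamma_n(T)$. Its Euclidean length tends to infinity, because $U$ is bounded on $\{|x|\ge R\}$, while $\gamma_n(T)$ stays bounded. As $\varepsilon$ is arbitrary, $\gamma_n(t_n)/|\gamma_n(t_n)|\to\omega$. Taking $\gamma_n=\gamma$ shows that $\gamma$ escapes in the direction $\omega$. ∎

## 4. The sections

Fix disjoint closed discs $B_j\subset\{|x|<R\}$ centred at $c_j$.

**Lemma 2.** *There are disjoint shortest geodesics $\Gamma_1,\Gamma_2:\mathbb R\to M$ and unit vectors $\nu_2=-\nu_1$ such that $\Gamma_j(t)\to c_j$ as $t\to-\infty$, and $\Gamma_j$ escapes in the direction $\nu_j$ as $t\to+\infty$.*

*Proof.* Take a unit vector $e$ and points $a_j^n\in M$ with $a_j^n\to c_j$. Join $a_1^n,a_2^n$ to the two points $\pm ne$ by two paths of least total length, minimising also over the two possible matchings. Both paths are shortest geodesics.

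Let $\gamma_j^n$ be the one starting at $a_j^n$, with time $0$ at its first point on $\partial B_j$. Along a subsequence, $\gamma_j^n$ ends at $n\nu_j$ for fixed vectors $\nu_2=-\nu_1$, and $\gamma_j^n$ converges to a geodesic $\Gamma_j$. By completeness the parameter intervals exhaust $\mathbb R$. So $\Gamma_j$ is shortest, and in particular it is properly embedded in $M$.

The negative half of $\Gamma_j$ lies in $B_j$, so it tends to $c_j$. Each $\gamma_j^n$ reaches the circle $|x|=R$ by the time $\max\{d(x,y):x\in\partial B_j,\ |y|=R\}$. Hence $\Gamma_j$ reaches this circle too, and it is outgoing when it first does so. By Lemma 1(c) it escapes in the direction $\nu_j$.

Suppose that $\Gamma_1$ and $\Gamma_2$ meet. They are different geodesics, since only $\Gamma_1$ approaches $c_1$, so they cross transversally. Then so do $\gamma_1^n$ and $\gamma_2^n$ for large $n$. Exchanging their tails at the crossing gives a pair of paths with the same total length. This pair is also optimal, yet its paths have corners, a contradiction. ∎

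Fix these sections, and shrink each $B_j$ so that it misses $\Gamma_{3-j}$. Their orientations do not matter, since exchanging the symbols $j$ and $-j$ preserves admissibility.

**The tiling.** On the sphere, $\Gamma\cup\{c_1,c_2,\infty\}$ is a simple arc. Its complement $M\setminus\Gamma$ is therefore connected and simply connected. Cutting $M$ along $\Gamma$ gives a simply connected surface with four boundary lines, and $\widetilde M$ is obtained by gluing copies of it in the usual way. We call these closed copies *tiles*, and we call the lifts of $\Gamma_1$ and $\Gamma_2$ *walls*. The construction has the following properties.

- Each tile is bounded by four walls. Leaving the tile through them gives the four symbols $\pm1,\pm2$. Crossing a wall backwards gives the opposite symbol.
- Tiles and walls are the vertices and edges of a $4$-valent tree. Each wall separates $\widetilde M$ into two sides. Sequences with $s_{i+1}\ne-s_i$ describe the paths in this tree that do not backtrack.
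- The tiling is locally finite, and deck transformations permute the tiles transitively.
- The part of a tile lying over a compact subset of $M$ is compact.

**Lemma 3.** *A shortest geodesic of $\widetilde M$ that is not contained in a wall meets each wall at most once, and transversally.*

*Proof.* Tangency would put the geodesic inside the wall. Suppose it meets a wall at two points. The wall is also shortest, so the two arcs between these points have the same length. In a longer segment of the wall, replace one arc by the other. This gives a shortest path with corners, which is impossible. ∎

## 5. Compactness

**Lemma 4.** *For every compact $Q\subset M$ and every integer $p\ge0$ there is a number $\ell(Q,p)$ with the following property. A minimal arc that has both ends in $Q$ and meets $\Gamma$ at most $p$ times has length at most $\ell(Q,p)$.*

*Proof.* Lift the arc so that it starts in a fixed tile. It ends in one of the finitely many tiles at most $p$ steps away in the tree. The points of these tiles over $Q$ form a compact set. The lift is shortest, so its length is at most the diameter of that set. ∎

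**Lemma 5.** *For each $k$ there is $\delta_k>0$ such that every minimal arc with ends outside $B_1\cup B_2$ and with $k$-admissible itinerary satisfies $|x-c_j|\ge\delta_k$ for $j=1,2$.*

*Proof.* A maximal subarc in $B_j$ has its ends on $\partial B_j$ and carries only the symbols $\pm j$. By admissibility these symbols are all equal, so there are at most $k$ of them. The subarc therefore stays within distance $\ell(\partial B_j,k)$ of $\partial B_j$. By completeness, this confines it to a fixed compact subset of $M$. ∎

We take $\delta_k$ smaller than the radii of the discs $B_j$. For $r\ge R$ define the compact set
$$K(r)=\{x:\ |x|\le r,\ |x-c_1|\ge\delta_k,\ |x-c_2|\ge\delta_k\}.$$

The next lemma is the reason for requiring $\nu_2=-\nu_1$.

**Lemma 6.** *For each $\varepsilon\in(0,\pi/8]$ there is $\rho>R$ with the following property. Suppose that a minimal arc meets $\Gamma_{3-j}$, and is later outgoing at a point $z\in\Gamma_j$ with $|z|\ge\rho$. Then all its points after $z$ lie off $\Gamma$ and within angle $3\varepsilon$ of $\nu_j$.*

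*Proof.* It suffices to find $\rho$ for each $j$ separately. For $\alpha<\pi/2$, let $S_\alpha$ be the convex cone of vectors within angle $\alpha$ of $\nu_j$. Choose $r\ge R$ such that $C_1r^{1-\beta}\le\varepsilon$ and
$$\Gamma_j\cap\{|x|\ge r\}\subset S_\varepsilon,\qquad \Gamma_{3-j}\cap\{|x|\ge r\}\subset -S_\varepsilon .$$
Put $\rho=r/\sin\varepsilon$.

Follow the arc backwards from $z$ until it first reaches $\Gamma_{3-j}$ or the circle $|x|=r$, at a point $w$. Then either $-w\in S_\varepsilon$ or $|w|\le|z|\sin\varepsilon$. Since $z\in S_\varepsilon$, in both cases the chord $z-w$ lies in $S_{2\varepsilon}$.

From $w$ onwards the arc lies in $\{|x|\ge r\}$. By Lemma 1(b), its tangent directions there fill an angular interval of width at most $\varepsilon$. This interval contains the direction of the chord $z-w$, so all these tangents lie in $S_{3\varepsilon}$. Hence after $z$ the arc stays in $z+S_{3\varepsilon}\subset S_{3\varepsilon}$.

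The half-plane $H=\{\langle x,\nu_j\rangle>r\}$ lies in $M$ and misses $\Gamma_{3-j}$. Since $\rho\cos\varepsilon>r$, it contains both $z+S_{3\varepsilon}$ and $\Gamma_j\cap\{|x|\ge\rho\}$. The latter set is connected by Lemma 1(a).

Suppose the arc met $\Gamma$ again, at $z'$. Then $z'\in\Gamma_j$ and $|z'|\ge\rho$. The two paths from $z$ to $z'$, along the arc and along $\Gamma_j$, would be homotopic in $H$. A lift of the arc would thus meet one wall twice, contrary to Lemma 3. ∎

## 6. Proof of (A)

Shift the indices so that $0\in I$. The sequence $s$ describes a path without backtracking in the tree. So there are distinct walls $W_i$, $i\in I$, and tiles such that one passes from $T_{i-1}$ to $T_i$ through $W_i$ with symbol $s_i$. We use the same letter for a point or curve in $\widetilde M$ and for its projection. Throughout, $n$ is large.

**Step 1: the approximating arcs.** Fix a point $o\notin\Gamma\cup B_1\cup B_2$ with $|o|<R$. Define $q_n\in\widetilde M$ as follows.

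1. If $I$ is unbounded above, $q_n$ is the point of $T_n$ over $o$.
2. If $\max I=N$ and $\omega^+\notin\{\nu_1,\nu_2\}$, then $q_n$ is the point of $T_N$ over $n\omega^+$.
3. If $\max I=N$ and $\omega^+=\nu_j$, then $q_n$ lies over $\Gamma_j(n)$, on a wall of $T_N$ other than $W_N$. Such a wall exists because $T_N$ has two walls over $\Gamma_j$.

Define $p_n$ symmetrically at the lower end of $I$. It lies in $T_{-n-1}$ if $I$ is unbounded below, and otherwise it is chosen in $T_{\min I-1}$ using $\omega^-$.

Let $\gamma_n$ be a shortest geodesic from $p_n$ to $q_n$. The walls that strictly separate its ends are exactly the $W_i$ with $i\in I\cap[-n,n]$. By Lemma 3, its interior crosses each of these once, in order, and meets no other wall. Its itinerary is therefore the restriction of $s$ to $I\cap[-n,n]$. By Lemma 5, it satisfies $|\gamma_n-c_j|\ge\delta_k$ throughout.

**Step 2: the crossings stay bounded.** Choose $\varepsilon\in(0,\pi/8]$ such that $3\varepsilon$ is smaller than every nonzero angle between one of $\omega^\pm$ and one of $\nu_1,\nu_2$. Let $\rho$ be given by Lemma 6. It does not depend on $s$ or $k$. We claim that every crossing of $\gamma_n$ with a wall $W_i$ lies in $\{|x|<\rho\}$.

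Suppose one does not. The construction is symmetric under time reversal, so we may assume that $\gamma_n$ is outgoing there. It then stays outgoing up to $q_n$, which rules out case 1. So $I$ has a last index $N$. At its crossing with $W_N$, the arc is outgoing and has $|x|\ge\rho$. It has met the other section earlier, because $|s_i|$ takes both values.

By Lemma 6, $q_n$ lies within angle $3\varepsilon$ of $\nu_{|s_N|}$, which rules out case 2. It also lies off $\Gamma$, which rules out case 3. This proves the claim, so all crossings lie in $Q=K(\rho)$.

**Step 3: the limit.** Let $t_i^n$ be the time at which $\gamma_n$ crosses $W_i$, normalised by $t_0^n=0$. By Lemma 4,
$$0<t_{i+1}^n-t_i^n\le\ell(Q,2).$$
The part of $W_0$ over $Q$ is compact. So, along a subsequence, $\gamma_n\to\gamma$ in $\widetilde M$ and $t_i^n\to t_i$ for every $i\in I$.

The points $p_n$ and $q_n$ leave every compact subset of $\widetilde M$. Hence the parameter intervals exhaust $\mathbb R$, and $\gamma$ is shortest in $\widetilde M$. It satisfies $|\gamma-c_j|\ge\delta_k$, so it gives a solution defined for all physical times.

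We have $\gamma(t_i)\in W_i$, and these points lie over $Q$. Since the walls are disjoint, the $t_i$ increase strictly and $\gamma$ is not a wall. By Lemma 3, it crosses each $W_i$ exactly once, transversally, and hence with the same symbol $s_i$ as $\gamma_n$. It meets no other wall, because such a crossing would persist in the interior of $\gamma_n$. Thus its itinerary is exactly $s$.

**Step 4: the ends.** If $I$ is unbounded above, then $t_i\to\infty$ by local finiteness of the walls. So $\gamma([0,\infty))$ stays within distance $\ell(Q,2)$ of $Q$, and is relatively compact in $M$.

Now let $\max I=N$. After time $t_N^n$, the arc $\gamma_n$ reaches the circle $|x|=\rho$ within time $\ell(Q,1)$, and it is outgoing there. Passing to the limit, $\gamma$ is outgoing at some time. By Lemma 1(c), it escapes in the direction $\lim q_n/|q_n|=\omega^+$.

The lower end is symmetric. ∎

## 7. Proof of (B) and (C)

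**Proof of (B).** Identify the energy level with the unit tangent bundle of $g$. Let $\Lambda_k$ be the set of unit vectors based on $\Gamma$ whose geodesic is minimal and has itinerary in $X_k$. The crossing at time $0$ is given the index $0$. Then $\Phi$ is a bijection of $\Lambda_k$, and $\iota\circ\Phi=\sigma\circ\iota$. The geodesics of Section 6 are minimal, so $\iota$ is onto.

A geodesic through $\Lambda_k$ meets both sections at arbitrarily early and arbitrarily late times. This has two consequences.

- It never reaches $\{|x|\ge R\}$. Otherwise it would be outgoing in one of the two time directions, and would escape with a limiting direction. Since $\nu_1\ne\nu_2$, it would eventually miss one section.
- Neither of its tails stays in $B_1\cup B_2$, so it is exhausted by arcs to which Lemma 5 applies.

Hence all these geodesics lie in the compact set $K=K(R)$. Their consecutive crossing times differ by at most $L=\ell(K,2)$.

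Let $v_n\in\Lambda_k$. A subsequence converges to a unit vector $v$ based on $\Gamma\cap K$. The geodesic of $v$ is minimal, lies in $K$, and meets $\Gamma$ in every closed time interval of length $L$. Being bounded, it is not a section, so it is transversal to $\Gamma$.

By transversality, for each $i$ the $i$-th crossing time of $v_n$ converges to that of $v$, and the $i$-th symbols eventually agree. Since $X_k$ is closed, we get
$$v\in\Lambda_k,\qquad \iota(v_n)\to\iota(v),\qquad \Phi^{\pm1}(v_n)\to\Phi^{\pm1}(v).$$
So $\Lambda_k$ is compact, $\iota$ is continuous, and $\Phi$ is a homeomorphism. ∎

**Proof of (C).** When $\mathcal R=0$ we have $h>mc^2$ and
$$2c^2U=(h-mc^2+V)(h+mc^2+V).$$
Each factor has the form $F=e^{\varphi_0}+e^{\varphi_1}+e^{\varphi_2}$, where $\varphi_0$ is constant and $\varphi_j=\log(\mu_j/|x-c_j|)$ is harmonic for $j=1,2$. Hence
$$\Delta\log F=F^{-2}\sum_{0\le i<j\le2}e^{\varphi_i+\varphi_j}\,|\nabla\varphi_i-\nabla\varphi_j|^2>0 .$$
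So the curvature $-\Delta\log U/(4U)$ of $g$ is negative.

We use two textbook facts about a complete simply connected surface of nonpositive curvature [5, II.4.1 and II.2.13].

- Every geodesic is shortest (Cartan–Hadamard theorem).
- If $d(\gamma(t),\gamma^*(t))$ is bounded on $\mathbb R$, then the geodesics $\gamma,\gamma^*$ have the same image or bound a flat strip (flat strip theorem).

By the first fact, the minimality condition in the definition of $\Lambda_k$ is automatic. This is the second assertion of (C).

Suppose $\iota(v)=\iota(v^*)$. Lift the two geodesics to $\gamma,\gamma^*$ starting on the same wall $W_0$. They then cross the same walls $W_i$, at times $t_i$ and $t_i^*$, and at points over $K$. Let $D$ be the diameter of $K$ in $M$. Since the sections are shortest in $M$,
$$d(\gamma(t_i),\gamma^*(t_i^*))\le D .$$
Both lifts are shortest and $t_0=t_0^*=0$, so the triangle inequality gives $|t_i-t_i^*|\le2D$. Every $t$ is within $L$ of some $t_i$, so
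$$d(\gamma(t),\gamma^*(t))\le 3D+2L\qquad\text{for all }t\in\mathbb R .$$
Negative curvature excludes a flat strip, so the two lifts have the same image. They cross $W_0$ at time $0$ in the same sense, and hence $v=v^*$. Thus $\iota$ is a continuous bijection between compact metric spaces, and therefore a homeomorphism. ∎
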